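\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\kbar}{\overline k}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\N}{N}

\title{A short proof of the index bound for intersections of two quadrics}
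\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only classical facts about quadratic forms and
Brauer groups of fields, of the theorem of Creutz and Viray that smooth
intersections of two quadrics of dimension at least $2$ over local and global
fields carry a $0$-cycle of degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the $0$-cycles on a variety form a subgroup of $\Z$, whose
positive generator is called the \defi{index}. A complete intersection of two
quadrics has degree $4$, so its index is $1$, $2$ or $4$. Creutz and Viray
showed that, over the fields of arithmetic, the last value occurs for a smooth
intersection only in dimension at most $1$. The purpose of this paper is to
give a simpler proof of their theorem.

\begin{theorem}\label{thm:index}
Let $k$ be a local or global field and let $n\ge4$. Every smooth complete
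intersection of two quadrics $X\subset\PP^n_k$ has index $1$ or $2$.
\end{theorem}

For local fields and number fields this is \cite[Theorem 1.1]{CV23}. For
global function fields it is known by combining \cite{CV23} with a later
local-global theorem of Tian (see \cite[\S1]{NSSZ}). Here number fields and
function fields of odd characteristic are treated by the same argument.

The essential case is that of a surface in characteristic not $2$. A line on a
quadric containing $X$ meets $X$ in a point of degree at most $2$, so it will
be enough to prove the following.

\begin{theorem}\label{thm:lines}
Let $X\subset\PP^4_k$ be a smooth complete intersection of two quadrics, where
$k$ has characteristic different from $2$.
\begin{enumerate}
\item\label{it:local} If $k$ is a local field, then $X$ lies on a smooth
quadric over $k$ that contains a $k$-rational line.
\item\label{it:global} If $k$ is a global field, then the same holds after
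replacing $k$ by an extension of odd degree.
\end{enumerate}
\end{theorem}

The extension in~\eqref{it:global} cannot be avoided \cite{CV25,NSSZ}.

\subsection{Earlier proofs}
The proof in \cite{CV23} has three parts. The local statement is obtained from
semistable models and a classification of their special fibers. Next, the
Brauer group of the fourfold $\calG$ of lines on the quadrics containing $X$
is determined, and evaluations at several kinds of local points, together with
a parity argument on sets of places, give an adelic $0$-cycle of degree $1$
orthogonal to it. Finally, the fibration theorem of Colliot-Th\'el\`ene and
Swinnerton-Dyer \cite[Theorem 5.1]{CTSD}, which extends work of Salberger
\cite{Sal}, produces a global $0$-cycle.

Colliot-Th\'el\`ene \cite{CT24} gave a much shorter proof of the first part for
$p$-adic fields. Like an alternate argument in \cite[\S4]{CV23}, it passes to a
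curve of genus $1$ and applies Lichtenbaum's period-index theorem \cite{Lic},
which rests on Tate duality. Over number fields he also obtained
Theorem~\ref{thm:index} when $n\ge5$, and when $n=4$ and $X$ is everywhere
locally solvable. For arbitrary surfaces over number fields we know of no proof
other than the original one.

\subsection{Outline of the proof of Theorems~\ref{thm:index}
and~\ref{thm:lines}}
There are two ingredients that we have not found in the literature. The first,
in Section~\ref{sec:local}, is that the Gauss sums in a pencil of quaternary
forms with an anisotropic member integrate to zero. This gives the local
theorem in every residue characteristic at once, without models or duality
theorems. The second, in Section~\ref{sec:arith}, is an eigenvector argument
for ternary forms. Combined with linear algebra over $\Z/2\Z$, it removes the
need to determine $\Br(\calG)$, to evaluate at quadratic points of $X$, or to
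count places. In Section~\ref{sec:proofs} we then write down a polynomial
defining the required extension of odd degree, so no fibration theorem is used.

The remaining ideas are borrowed. From \cite[\S\S4--5]{CV23} we take the use
of lines, the residue computation in Lemma~\ref{lem:clifford}, the special role
of quadratic factors of the discriminant, and the use of parameters near a
singular quadric. Restricting to a pencil in four variables is as in
\cite{CV23,CT24}, and the argument in characteristic $2$ is a variant of one in
\cite{DD,CV23}. The interpolation in Section~\ref{sec:proofs} is Salberger's
device \cite{Sal}, with strong approximation in place of Dirichlet's theorem,
in the spirit of Harpaz and Wittenberg \cite{HW}. No result of these papers is
assumed. Apart from the standard facts listed below, we quote only Bertini's
theorem, Faddeev's theorem on $\Br(k(t))$ and Weil's evaluation of local Gauss
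sums.

\subsection*{Notation}
Except in Sections~\ref{sec:char2} and~\ref{sec:end}, all fields are infinite
and of characteristic different from $2$. Brauer groups are written additively
and $(a,b)$ is the class of a quaternion algebra. Forms and symbols over
\'etale algebras are taken factor by factor.

For a nondegenerate quadratic form $q$ of odd dimension over a field $K$, let
$c(q)\in\Br(K)[2]$ be the class of its even Clifford algebra. It does not
change when $q$ is scaled. A form of dimension $3$ (respectively $5$) has
$c(q)=0$ if and only if it vanishes on a subspace of dimension $1$
(respectively $2$), and we then call it \defi{split}. In particular, a form
that splits over an extension of odd degree is split. A ternary form $q$ is
determined up to isometry by $\det q$ and $c(q)$, and for $u,D\in K^\times$ it
satisfies
\begin{equation}\label{eq:sum}
 c\bigl(q\perp\langle u,-uD\rangle\bigr)=c(q)+(u\det q,\,D).
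\end{equation}
See \cite[Chap.~V]{Lam} and \cite[Ex.~85.4]{EKM}.

Over a local field other than $\C$ the Hilbert symbol is nondegenerate, and the
Brauer group has a unique class of order $2$, which is split by every quadratic
field extension. Corestriction preserves the local invariant $\inv$. In the
nonarchimedean case all forms of dimension $5$ are isotropic, and the only
anisotropic form of dimension $4$ is the norm form of the quaternion division
algebra \cite[Chap.~VI]{Lam}. A form close to a given nondegenerate form is
isometric to it. Indeed, if the matrices are $A'$ and $A$, the binomial series
for $(A^{-1}A')^{1/2}$ gives an isometry. The closeness required does not
depend on the finite extension in which the entries of $A'$ lie.

For a global field $k$ we use the exact sequence
\begin{equation}\label{eq:ABHN}
 0\to\Br(k)\to\bigoplus_v\Br(k_v)\xrightarrow{\sum\inv_v}\Q/\Z\to0,
\end{equation}
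and strong approximation: if $S$ is a finite set of places containing the
archimedean ones and $v_0\notin S$, then the elements of $k$ integral outside
$S\cup\{v_0\}$ are dense in $\prod_{v\in S}k_v$. We also use that a nonsquare
remains a nonsquare at infinitely many places, and that infinitely many places
split completely in a given finite Galois extension. See \cite{CF}.

For $X$ as in Theorem~\ref{thm:lines}, write $X=\{Q_0=Q_\infty=0\}\subset\PP(V)$
with $Q_\infty$ nondegenerate, and put $Q_t=Q_0+tQ_\infty$. Then
$\det Q_t=f(t)\det Q_\infty$ with $f$ monic of degree $5$, and $f$ is separable
because $X$ is smooth \cite[Prop.~2.1]{Reid}. In terms of matrices, $f$ is the
characteristic polynomial of the $Q_\infty$-self-adjoint operator
$M=-Q_\infty^{-1}Q_0$. So a monic divisor $g$ of $f$ gives a decomposition
\begin{equation}\label{eq:decomp}
 V=U\perp W,\qquad U=\ker g(M),\quad W=\ker\,(f/g)(M),
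\end{equation}
orthogonal for every $Q_t$, in which $\det(Q_t|_U)$ and $\det(Q_t|_W)$ are
nonzero constant multiples of $g$ and $f/g$. In particular, the pencil is
diagonal over an algebraic closure $\kbar$ and its singular members have
rank $4$.

\section{Pencils of quadrics over local fields}\label{sec:local}

\subsection{Gauss sums in a pencil of quaternary forms}
Let $k$ be a nonarchimedean local field with valuation ring $\OO$, uniformizer
$\pi$ and normalized absolute value. Normalize Haar measure by $\vol(\OO)=1$,
and fix an additive character $\psi$ trivial on $\OO$ but not on
$\pi^{-1}\OO$. Let $\chi(a,b)\in\{\pm1\}$ be the Hilbert symbol. For a
quadratic form $q$ on $k^4$, let $d(q)$ be the determinant of
$B(x,y)=q(x+y)-q(x)-q(y)$, and for a lattice $\Lambda\subset k^4$ put
\[
 G_\Lambda(q)=\int_\Lambda\psi(q(x))\,dx.
\]
Suppose $q$ is nondegenerate. If $\Lambda^*$ is the dual lattice for $B$, then
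\begin{equation}\label{eq:bound}
 |G_\Lambda(q)|^2=\int_\Lambda\psi(q(y))\int_\Lambda\psi(B(x,y))\,dx\,dy
 \le\vol(\Lambda)\vol(\Lambda^*)=|d(q)|^{-1}.
\end{equation}
Weil \cite[nos.~24--28]{Weil} showed that
$G_\Lambda(q)=\gamma(q)|d(q)|^{-1/2}$ for all sufficiently large $\Lambda$,
where $\gamma$ is a character of the Witt group of $k$ satisfying
$\gamma(\langle1,-a,-b,ab\rangle)=\chi(a,b)$. Thus $\gamma(q)=1$ if $q$ is
hyperbolic and $\gamma(q)=-1$ if $q$ is anisotropic. Moreover,
\begin{equation}\label{eq:scale}
 \gamma(\lambda q)=\chi(\lambda,d(q))\,\gamma(q)\qquad(\lambda\in k^\times).
\end{equation}
To see this, take $a=\lambda$ in Weil's formula, multiply over the four
diagonal coefficients $b$ of $q$, and use
$\gamma(\langle1,-\lambda\rangle)^4=\chi(\lambda,-1)^2=1$.

\begin{lemma}\label{lem:gauss}
Let $q_t=q_0+tq_\infty$ be a pencil of forms on $k^4$ such that $q_\infty$ is
anisotropic and the quartic $h(t)=d(q_t)$ is separable. Then $q_t$ is
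hyperbolic for infinitely many $t\in k$.
\end{lemma}

\begin{proof}
The set $E=\{x\in k^4:q_0(x),q_\infty(x)\in\OO\}$ is compact, since $q_\infty$
is anisotropic. Let $\Omega=(\OO\times\OO)\setminus(\pi^2\OO\times\pi^2\OO)$.
For $\Lambda\supset\pi^{-1}E$, integrating first over $(r,s)$ gives
\begin{equation}\label{eq:zero}
 \int_\Omega G_\Lambda(rq_0+sq_\infty)\,dr\,ds
 =\vol(E)-|\pi|^4\vol(\pi^{-1}E)=0.
\end{equation}
Substitute $(r,s)=(\lambda,\lambda t)$, so that
$dr\,ds=|\lambda|\,d\lambda\,dt$. For fixed $t$, the variable $\lambda$ runs
over a set $I_t$ of the form $\pi^j\OO^\times\cup\pi^{j+1}\OO^\times$.
By~\eqref{eq:bound} the new integrand is bounded by
$|\lambda|^{-1}|h(t)|^{-1/2}$. This bound is integrable, because $h$ has
degree $4$ and simple roots. Letting $\Lambda$ increase to $k^4$, dominated
convergence and~\eqref{eq:scale} give
\[
 \int_k\gamma(q_t)\,|h(t)|^{-1/2}
 \left(\int_{I_t}\chi(\lambda,h(t))\,\frac{d\lambda}{|\lambda|}\right)dt=0.
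\]
The inner integral is that of a character over the compact group
$k^\times/\pi^{2\Z}$. It equals $2\vol(\OO^\times)$ if $h(t)$ is a square and
$0$ otherwise. Hence
\[
 \int_{\{t\,:\,h(t)\in k^{\times2}\}}\gamma(q_t)\,|h(t)|^{-1/2}\,dt=0.
\]
On this domain $q_t$ is similar to a quaternion norm form, so it is either
hyperbolic, with $\gamma=1$, or anisotropic, with $\gamma=-1$. For large $t$ we
have $q_t\simeq tq_\infty$, so $t$ lies in the domain and $\gamma(q_t)=-1$.
Therefore $q_t$ is hyperbolic on a set of positive measure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lines}(\ref{it:local})}
We must find $\tau\in k$ with $f(\tau)\ne0$ and $Q_\tau$ split. Over $\C$ there
is nothing to prove. Over $\R$ the signature of a nondegenerate $Q_t$ is odd,
changes by $\pm2$ across each real root of $f$, and has opposite signs near
$+\infty$ and $-\infty$. So it equals $\pm1$ for some $\tau$, and then $Q_\tau$
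is split.

Let $k$ be nonarchimedean. If $Q_\infty$ is split, any large $\tau$ will do.
Otherwise $Q_\infty\simeq q\perp\langle\det q,-\det q\rangle$ with $q$ an
anisotropic ternary form. The form $q\perp\langle\det q\rangle$ has square
determinant and is not hyperbolic, so it is anisotropic. Thus the hyperplanes
$H\subset V$ on which $Q_\infty$ is anisotropic form a nonempty set, open in
the analytic topology and hence Zariski dense. The condition that
$\det(Q_t|_H)$ be a separable quartic is Zariski open, and it holds over
$\kbar$ for a coordinate hyperplane of a diagonalization. So some $H$ satisfies
both conditions. By Lemma~\ref{lem:gauss} there is a $\tau$ with
$f(\tau)\neq0$ and $Q_\tau|_H$ hyperbolic.\qed

\subsection{Characteristic $2$}\label{sec:char2}

\begin{lemma}\label{lem:char2}
Two quadratic forms in five variables over a field $k$ of characteristic $2$
have a nontrivial common zero over $k^{1/2}$.
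\end{lemma}

\begin{proof}
Two alternating forms $B_0,B_1$ on a space of dimension $2m+1$ have a common
totally isotropic subspace of dimension $m+1$. This is clear for $m=0$. For
$m>0$, choose $x\ne0$ in the radical of $B_0$ and a hyperplane $H\ni x$ with
$B_1(x,H)=0$, and apply induction to $H/kx$.

Applied to the polar forms, this gives a subspace of dimension $3$ on which
both quadratic forms have the shape $\sum a_ix_i^2=(\sum a_i^{1/2}x_i)^2$. Two
linear forms in three variables have a nontrivial common zero.
\end{proof}

\section{The Clifford invariant of the pencil and admissible polynomials}

Let $X$ be as in Theorem~\ref{thm:lines}. Put $L=k[t]/(f)$ and let
$\theta\in L$ be the class of $t$. The form $Q_\theta$ has rank $4$ over each
factor of $L$. Fix $\eps\in L^\times$ representing the determinant of its
nondegenerate part. We use the letters $\theta$ and $\eps$ also for their
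images in any $L$-algebra.

\begin{lemma}\label{lem:clifford}
The norm $\N_{L/k}(\eps)$ is a square, and there is a class $a\in\Br(k)[2]$
such that
\begin{equation}\label{eq:clifford}
 c(Q_\tau)=a_K+\Cor_{L\otimes K/K}(\eps,\theta-\tau)
\end{equation}
for every field extension $K/k$ and every $\tau\in K$ with $f(\tau)\ne0$.
\end{lemma}

\begin{proof}
Both $c(Q_t)$ and $\beta=\Cor_{L(t)/k(t)}(\eps,\theta-t)$ are $2$-torsion
Brauer classes on $\A^1_k\setminus\{f=0\}$. The residue of $\beta$ at a root
$\theta$ of $f$ is $\eps$. To compute that of $c(Q_t)$ we may extend scalars to
the residue field. By~\eqref{eq:decomp}, $Q_t$ is then the sum of a form that
is nondegenerate at $\theta$ and a form of dimension $1$ with a simple zero
there. So over the local ring $Q_t\simeq q\perp\langle u,-uD\rangle$, with $q$
unimodular, $u$ a unit and $D$ a uniformizer. By~\eqref{eq:sum} the residue is
the value of $u\det q$ at $\theta$, which is again $\eps$.

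Faddeev's theorem \cite[\S\S6.4, 6.9]{GS} says that a $2$-torsion class in
$\Br(k(t))$ with no residues on $\A^1_k$ comes from $\Br(k)$. So
$a=c(Q_t)-\beta$ is constant, and~\eqref{eq:clifford} follows by
specialization. Finally, $c(Q_t)=c(Q_\infty+t^{-1}Q_0)$ is unramified at
infinity, where $\beta$ has residue $\N_{L/k}(\eps)$.
\end{proof}

\begin{defn}
Let $K/k$ be a field extension. A monic polynomial $p\in K[t]$ is
\defi{admissible} over $K$ if it is coprime to $f$ and $Q_\tau$ is split over
$K(\tau)$ for every root $\tau$ of $p$.
\end{defn}

Products of admissible polynomials are admissible. By
Theorem~\ref{thm:lines}\eqref{it:local}, over a local field there is an
admissible polynomial of degree $1$. Over a global field we seek one of odd
degree.

\begin{lemma}\label{lem:open}
If $k$ is local, the admissible polynomials are open among the monic
polynomials of a given degree.
\end{lemma}

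\begin{proof}
Let $p'$ be close to an admissible $p$. Each root $\tau'\in\kbar$ of $p'$ is
close to a root $\tau$ of $p$, so $Q_{\tau'}\simeq Q_\tau$ is nondegenerate and
split over $k(\tau,\tau')$. As in Krasner's lemma, an automorphism $\sigma$ of
$\kbar/k(\tau')$ satisfies $|\sigma\tau-\tau|\le2|\tau'-\tau|$ and so fixes
$\tau$. Thus $k(\tau,\tau')/k(\tau')$ is trivial or purely inseparable. Its
degree is odd, so $Q_{\tau'}$ is split over $k(\tau')$.
\end{proof}

\section{Arithmetic of admissible polynomials}\label{sec:arith}

\subsection{Local evaluation}
Let $k$ be a local field. For a monic divisor $g\in k[t]$ of $f$ put
$L_g=k[t]/(g)$, and for $p\in k[t]$ coprime to $f$ define
\[
 [g,p]=\inv_k\Cor_{L_g/k}(\eps,p(\theta))\in\tfrac12\Z/\Z.
\]
This is the sum of the invariants of $(\eps,p(\theta))$ over the factors of
$L_g$, and it takes products to sums in each argument. If $p$ is the minimal
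polynomial of $\tau$ and $K=k(\tau)$, then $p(\theta)$ is the norm of
$\theta-\tau$ from $L_g\otimes K$ to $L_g$. So the projection formula gives
\begin{equation}\label{eq:eval}
 [g,p]=\inv_K\Cor_{L_g\otimes K/K}(\eps,\theta-\tau).
\end{equation}
Together with~\eqref{eq:clifford}, this shows that
\begin{equation}\label{eq:total}
 [f,p]=\deg(p)\inv_k(a)\qquad\text{for admissible $p$.}
\end{equation}
If $\tau\in k$ is large, then $\theta-\tau\in-\tau L^{\times2}$. Since
$\N_{L/k}(\eps)$ is a square, we get
\begin{equation}\label{eq:large}
 c(Q_\tau)=a\quad\text{and}\quad
 [g,t-\tau]=\inv_k(\N_{L_g/k}(\eps),-\tau)\qquad\text{for large $\tau\in k$.}
\end{equation}

A vector $x$ with $Q_\infty(x)\ne0$ is a zero of $Q_{\tau(x)}$, where
$\tau(x)=-Q_0(x)/Q_\infty(x)$. Call $x$ \defi{general} if moreover
$f(\tau(x))\ne0$. Every member of the pencil has rank at least $4$, so none
vanishes on a summand in~\eqref{eq:decomp} of dimension at least $2$. The
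general vectors of such a summand therefore form a nonempty Zariski open set.

\begin{lemma}\label{lem:quadratic}
Suppose that $\deg g=2$ and that $\N_{L_g/k}(\eps)$ is a square. Write
$V=U\perp W$ as in~\eqref{eq:decomp}, let $y\in U$ be general, and put
$t_0=\tau(y)$. Then there is an admissible polynomial $p$ of odd degree with
$[g,p]=[g,t-t_0]$.
\end{lemma}

\begin{proof}
Write $F=L_g$, $\N=\N_{F/k}$ and $\delta(p)=[g,p]-\deg(p)[g,t-t_0]$. We want
$\delta(p)=0$. Let $p_0$ be admissible of degree $1$. If $\eps$ is a square in
$F$, then $\delta$ is identically zero and $p_0$ will do. So assume it is not.
By Hilbert's Theorem 90, $\eps\in eF^{\times2}$ for some $e\in k^\times$, and
$e$ is a nonsquare in every factor of $F$.

Put $D(t)=g(t)/g(t_0)$. By~\eqref{eq:eval}, the minimal polynomial $p$ of an
element $\tau$ satisfies
\begin{equation}\label{eq:delta}
 \delta(p)=\inv_{k(\tau)}(e,D(\tau)).
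\end{equation}
The binary form $Q_{t_0}|_U$ is nondegenerate and isotropic, so
$-\det(Q_t|_U)\in D(t)k^{\times2}$. Let $q$ be the ternary form $Q_\theta|_W$
over $F$ and let $u=Q_\theta(y)\in F^\times$. Then $u\det q\in eF^{\times2}$,
by the definition of $\eps$.

\smallskip
\emph{Step 1: parameters near a root of $g$.}
Let $K$ be a factor of $F$, and let $\tau\in K\setminus\{\theta\}$ be close to
$\theta$. Then $k(\tau)=K$ and
$Q_\tau\simeq q_K\perp\langle u,-uD(\tau)\rangle$, so~\eqref{eq:sum} gives
\[
 c(Q_\tau)=c(q_K)+(e,D(\tau)).
\]
Near its simple zero $\theta$, the polynomial $D$ takes values in every square
class of $K$. Since $e\notin K^{\times2}$, we can choose $\tau$ with
$(e,D(\tau))=c(q_K)$. Its minimal polynomial $p_1$ is then admissible of degree
$[K:k]$, and $\delta(p_1)=\inv_Kc(q_K)$.

If $F=k\times k$ and $q_K$ is isotropic for one of the factors $K$, take
$p=p_1$. If $F$ is a field and $q$ is anisotropic, then $\deg p_1=2$ and
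$\delta(p_1)\neq0$, so either $p_0$ or $p_0p_1$ will do.

\smallskip
\emph{Step 2: an eigenvector.}
In the remaining cases, either $F=k\times k$ and both components of $q$ are
anisotropic, or $F$ is a field and $q$ is isotropic. Let $\varphi_0$ be the
anisotropic ternary form of determinant $1$ over $k$. In both cases the form
$\varphi=euq$ has the same determinant and Clifford invariant as
$\varphi_0\otimes F$, so the two are isometric. Hence $W\otimes F$ has a
$k$-subspace $W'$ of dimension $3$ on which $\varphi$ is $k$-valued and
isometric to $\varphi_0$.

For $\lambda\in F$, consider the map of $3$-dimensional $k$-vector spaces
\[
 W\longrightarrow(W\otimes F)/W',\qquad x\longmapsto\lambda x.
\]
Its determinant is a binary cubic form in $\lambda$, so it has a nontrivial
zero over an extension $K/k$ of degree $1$ or $3$. We obtain nonzero elements
$\lambda\in F\otimes K$ and $x\in W\otimes K$ with $\lambda x\in W'\otimes K$.
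The vector $\lambda x=x\otimes_K\lambda$ is nonzero and $\varphi_0$ is still
anisotropic over $K$, so
\[
 \lambda^2eu\,Q_\theta(x)=\varphi(\lambda x)\in K^\times.
\]
Taking norms to $K$ gives $\N(u)\N(Q_\theta(x))\in K^{\times2}$. This last
condition is open in $x\in W\otimes K$, so it also holds for some general $x$.
For such an $x$ put $\tau=\tau(x)$. We have
$Q_\theta(x)=(\theta-\tau)Q_\infty(x)$ and $u=(\theta-t_0)Q_\infty(y)$, so the
condition says that $g(t_0)g(\tau)$, and hence $D(\tau)$, is a square in $K$.

Thus $Q_\tau$ is isotropic on $U\otimes K$. It also vanishes at
$x\in W\otimes K$, so it is split over $K$. As $[K:k(\tau)]$ is odd, $Q_\tau$
is split and $D(\tau)$ is a square already over $k(\tau)$. The minimal
polynomial $p$ of $\tau$ is therefore admissible of odd degree, and
$\delta(p)=0$ by~\eqref{eq:delta}.
\end{proof}

\begin{remark}
When $F=k\times k$, Step 2 simply takes an eigenvector of an isometry between
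the two components of $\varphi$. Their values at such a vector agree up to a
square.
\end{remark}

\subsection{Evaluation on adelic families}
Now let $k$ be a global field, and write $[g,p]_v$ for the pairing over $k_v$.
A \defi{family} $(p_v)$ consists of an admissible polynomial $p_v\in k_v[t]$ of
odd degree for each place $v$, such that $p_v(\theta)$ is a square in
$L\otimes k_v$ for almost all $v$.

\begin{prop}\label{prop:family}
There is a family $(p_v)$ such that $\sum_v[f_i,p_v]_v=0$ for each of the monic
irreducible factors $f_1,\dots,f_r$ of $f$ in $k[t]$.
\end{prop}

\begin{proof}
Families exist. Indeed, where $a$ is locally trivial we may
by~\eqref{eq:large} take $p_v=t-\tau$ with $-\tau$ a large square, and at the
finitely many other places we use Theorem~\ref{thm:lines}\eqref{it:local}. The
product of three families is a family, so the vectors
$(\sum_v[f_i,p_v]_v)_{i}$ form an affine subspace of $(\frac12\Z/\Z)^r$.
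Suppose that it does not contain $0$. Then some linear form is constant and
nonzero on it. That is, $f$ has a monic divisor $g\in k[t]$ such that
\begin{equation}\label{eq:obstruction}
 \sum_v[g,p_v]_v=\tfrac12\qquad\text{for every family $(p_v)$.}
\end{equation}
By~\eqref{eq:total} and~\eqref{eq:ABHN} we have $\sum_v[f,p_v]_v=0$. So we may
replace $g$ by $f/g$, and we assume that $\deg g\le2$.

If $\N_{L_g/k}(\eps)$ is not a square, choose a place $v$ where it is not a
square and $a$ is trivial. By~\eqref{eq:large}, $[g,p_v]_v$ takes both values
on admissible polynomials of degree $1$, contradicting~\eqref{eq:obstruction}.
So this norm is a square. If $\deg g\le1$, it follows that every term
of~\eqref{eq:obstruction} vanishes.

Hence $\deg g=2$. Choose a general vector $y\in U$ over $k$ and put
$t_0=\tau(y)\in k$. For any family, $[g,p_v]_v$ and $[g,t-t_0]_v$ both vanish
for almost all $v$. By Lemma~\ref{lem:quadratic} we can change the family at
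the other places so that they agree for all $v$. But $\sum_v[g,t-t_0]_v=0$
by~\eqref{eq:ABHN}, again contradicting~\eqref{eq:obstruction}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lines}(\ref{it:global})}
Let $(p_v)$ be as in Proposition~\ref{prop:family}. For each factor $L_i$ of
$L$, the invariants of the symbols $(\eps,p_v(\theta))$ at the places of $L_i$
are almost all zero and have sum zero. By~\eqref{eq:ABHN} they come from a
class in $\Br(L_i)$. This class is split by $L_i(\sqrt\eps)$, because that is
true locally, so it has the form $(\eps,b_i)$. We thus have $b\in L^\times$
with
\begin{equation}\label{eq:b}
 (\eps,p_v(\theta))=(\eps,b)\in\Br(L\otimes k_v)\qquad\text{for all $v$.}
\end{equation}

Choose a finite nonempty set of places $S$, containing the archimedean and
dyadic ones, such that for $v\notin S$ the class $a$ is trivial over $k_v$, the
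polynomial $f$ lies in $\OO_v[t]$, and $\eps,b\in\OO_v[\theta]^\times$. Choose
$v_0\notin S$ such that $\eps$ is a square in $L\otimes k_{v_0}$; any place
that splits completely in all the fields $L_i(\sqrt\eps)$ will do. Let $R$ be
the ring of elements of $k$ integral outside $S\cup\{v_0\}$. It is dense in
$k_S=\prod_{v\in S}k_v$, so $R[\theta]$ is dense in $L\otimes k_S$.

Replacing the $p_v$ with $v\in S$ by odd powers, which
preserves~\eqref{eq:b}, we may assume that they have a common odd degree
$m\ge5$. For $v\in S$ we can write, by~\eqref{eq:b} and by division with
remainder,
\[
 p_v(\theta)=b(\xi_v^2-\eps\eta_v^2),\qquad p_v=fh_v+\rho_v,
\]
where $\xi_v,\eta_v\in L\otimes k_v$, the polynomial $h_v$ is monic of degree
$m-5$, and $\deg\rho_v\le4$. Choose $\eta\in R[\theta]$ close to
$(\eta_v)_{v\in S}$ and invertible in $L\otimes k_S$. Then $1+\eta R[\theta]$
is also dense in $L\otimes k_S$, so we can choose $\xi\in1+\eta R[\theta]$
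close to $(\xi_v)_{v\in S}$. Let $\rho\in R[t]$ be the polynomial of degree at
most $4$ with $\rho(\theta)=b(\xi^2-\eps\eta^2)$. It is close to each $\rho_v$.
Finally, choose a monic $h\in R[t]$ of degree $m-5$ close to each $h_v$, and
put
\[
 p=fh+\rho\in R[t].
\]
We claim that $p$ is admissible over every $k_v$.

For $v\in S$ this holds by Lemma~\ref{lem:open}, provided the approximations
are close enough. In particular, $p$ is coprime to $f$. Now let $v\notin S$ and
let $\tau$ be a root of $p$ over $k_v$. By~\eqref{eq:clifford} it suffices to
show that $(\eps,\theta-\tau)$ is trivial over each factor of
$L\otimes k_v(\tau)$. For $v=v_0$ this is clear, as $\eps$ is a square. For
$v\ne v_0$ the residue characteristic is odd, $\theta,\tau,\xi,\eta$ are
integral, and $\eps,b$ are units. If $\theta-\tau$ is a unit, the symbol is
trivial. Otherwise, modulo the maximal ideal,
\[
 b(\xi^2-\eps\eta^2)=p(\theta)\equiv p(\tau)=0.
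\]
Since $\xi\in1+\eta R[\theta]$, this forces $\eta$ to be a unit. Then
$\eps\equiv(\xi/\eta)^2$, so $\eps$ is a square by Hensel's lemma. This proves
the claim.

As $m$ is odd, $p$ has a root $\tau$ such that $K=k(\tau)$ has odd degree over
$k$. By the claim, $c(Q_\tau)$ vanishes over every completion of $K$. So it
vanishes by~\eqref{eq:ABHN}, and the smooth quadric $Q_\tau=0$ contains a
$K$-rational line.\qed

\subsection{Proof of Theorem~\ref{thm:index}}\label{sec:end}
Since $k$ is infinite, Bertini's theorem gives a smooth linear section of $X$
of dimension $2$, so we may assume that $n=4$. If $k$ has characteristic $2$,
then it is a Laurent series field or a function field in one variable over a
finite field. So $[k^{1/2}:k]=2$, and Lemma~\ref{lem:char2} gives a point of
degree at most $2$ on $X$.

Otherwise, Theorem~\ref{thm:lines} gives an extension $K/k$ of odd degree and a
$K$-rational line on a member of the pencil over $K$. On this line $X$ is cut
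out by a single quadratic equation, so $X$ has a point over an extension of $K$
of degree at most $2$. The index of $X$ therefore divides both $2[K:k]$ and
$4$, and hence divides $2$.\qed

\end{document}
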